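\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\@seccntformat}[1]{\S\,\csname the#1\endcsname\hspace{0.5em}}
\makeatother
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}}

\title{\bf BRIDGELAND INSTABILITY OF THE TANGENT BUNDLE OF SURFACES OF POSITIVE INDEX:\\ A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

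\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective surface with ample canonical class, positive index and $H^1(\Theta_X)\neq0$. Reider proved that $\Theta_X[1]$ is Bridgeland unstable on part of an explicit half-disc of stability conditions. We deduce this from one elementary fact: the extension of $V\otimes\OO_X$ by $\Theta_X$ defined by a subspace $V\subset H^1(\Theta_X)$ has only negative slopes. One use of the Bogomolov inequality extends the result to the whole half-disc. The same computation gives short proofs, without walls, of Reider's applications to surfaces with $c_2/K^2<3/8$.
\end{abstract}

\tableofcontents

\section{The problem and the idea of the proof}

Throughout, $X$ is a smooth complex projective surface with ample canonical divisor $K$ and tangent bundle $\Theta$. We assume
\begin{equation}\label{hyp}
H^1(\Theta)\neq0,\qquad \tau:=2\ch_2(\Theta)=K^2-2c_2(X)>0 .
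\end{equation}
The main theorem of Reider's paper \cite{R21} says that these assumptions force $\Theta[1]$ to be Bridgeland unstable in a certain region. Our purpose is to prove it simply.

\sub{1.1. One triangle.} The inclusion of a nonzero subspace $V\subset H^1(\Theta)$ is the class of an extension
\begin{equation}\label{ext}
0\longrightarrow\Theta\longrightarrow F_V\longrightarrow V\otimes\OO_X\longrightarrow0 .
\end{equation}
Turning it gives a distinguished triangle
\begin{equation}\label{tri}
V\otimes\OO_X\xrightarrow{\ \Phi_V\ }\Theta[1]\longrightarrow F_V[1].
\end{equation}
Reider destabilizes $\Theta[1]$ by showing that $\Phi_V$ is a monomorphism in suitable tilted categories $\AC_b$. This step, \cite[Proposition 4.3]{R21}, is the difficult one. It is a case analysis of the cohomology sheaves of the image of $\Phi_V$, and one case needs Yau's uniformization theorem and the rigidity of ball quotients.

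We look at the cone of $\Phi_V$ instead. The morphism is a monomorphism exactly when $F_V[1]\in\AC_b$, that is, when all slopes of $F_V$ are at most $b$. So one only has to know that these slopes are negative, and this holds because no part of \eqref{ext} splits.

\sub{1.2. The main result.} Let $H$ be an integral ample class for which $\Theta$ is slope semistable. Put
\[
t=\frac{\tau}{K\cdot H},\qquad
D_H=\Big\{(c,b)\ \Big|\ c>0,\ \Big(b+\frac t2\Big)^2+c^2<\Big(\frac t2\Big)^2\Big\}.
\]
A point $(c,b)$ stands for the stability condition $(cH,bH)$, whose heart is $\AC_b$. The definitions are recalled in \S2. Let $m_V$ be the maximal slope of a subsheaf of $F_V$.

\begin{thm}\label{main}
Assume \eqref{hyp}, and let $V\subset H^1(\Theta)$ be any nonzero subspace.

1) One has $m_V<0$. For $b<0$, the morphism $\Phi_V$ is a monomorphism in $\AC_b$ if and only if $b\geq m_V$. At every $(c,b)\in D_H$ with $b\geq m_V$, the subobject $V\otimes\OO_X$ destabilizes $\Theta[1]$.

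2) At every point of $D_H$ the object $\Theta[1]$ lies in $\AC_b$ and is unstable.
\end{thm}

Reider takes $\Theta$ to be $H$-stable. His region $B^{un}_H$ is the part of $D_H$ where $b$ exceeds the infimum of the values for which $\Phi_V$ is a monomorphism \cite[Corollary 4.8]{R21}. By 1) it is the nonempty set $D_H\cap\{b>m_V\}$. Thus 1) already contains all of \cite[Theorem 1.1]{R21}, and 2) enlarges the region. As in \cite[Theorem 1.2]{R21}, there is a consequence for cohomology.

\begin{cor}\label{filt}
For every $(c,b)\in D_H$, the Harder--Narasimhan (HN) filtration
\begin{equation}\label{HN}
\Theta[1]=E_n\supset\dots\supset E_1\supset E_0=0
\end{equation}
has $n\geq2$, and the spaces $\Hom(\OO_X,E_k)$ form a filtration of $H^1(\Theta)$.
\end{cor}

\sub{1.3. Earlier work.} The morphism $\Phi_V$, the half-disc $D_H$ and the comparison of phases in it are Reider's \cite{R21}. He had studied the extension \eqref{ext} by slope stability in \cite{R05}. Viewing an extension class as a morphism in a tilted heart, and reading its injectivity from the slopes of the extension, is an idea of Arcara and Bertram \cite[Corollary 3.2]{AB}. The splitting argument in Lemma \ref{neg} is of a standard kind; one like it is applied to $F_V$ in \cite[\S5]{KS}. Our contribution to 1) is to notice that these two remarks replace the whole case analysis.

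The shortest other route known to us uses the theorem that $\OO_X$ is Bridgeland stable for all $b<0$ \cite[Proposition 3.6]{AB}. Together with the comparison of phases it implies 2), which should therefore not be regarded as new. That theorem rests on a description of all subobjects of $\OO_X$, the Bogomolov inequality and the Hodge index theorem. Once the stability conditions are defined, our proof of 1) uses none of these. Our proof of 2) applies the estimate of \cite{AB} to a single subsheaf of $F_V$.

Summing the Bogomolov inequality over HN factors goes back to Miyaoka \cite{Mi87}. Our linear form $\ell$ was suggested by the $(b,w)$-coordinates used in \cite{FT}. For regions where the cotangent bundle is Bridgeland semistable, see \cite{CLSY}.

\sub{1.4. Organization.} \S2 fixes notation. Theorem \ref{main} and Corollary \ref{filt} are proved in \S3; Reider's theorem itself needs only {\bf 3.1} and {\bf 3.2}.

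The remaining sections are not needed for the main result. They recover the other three theorems of the introduction of \cite{R21}: Theorem 1.3 in \S4, with an explicit constant, Theorem 1.4 in \S5, and Theorem 1.5 in \S6. Here Proposition \ref{key} takes the place of the analysis of walls and of the semistability of $\OO_X$ in \cite[\S\S5--6]{R21}. We do not treat the finer results of \cite[\S\S7, 9]{R21}, nor the supplementary parts 4) and 5) of \cite[Theorem 8.1]{R21}. No result of \cite{R21} is used in our proofs.

\section{Basics on slope and Bridgeland stability}

\sub{2.1. Slopes.} The degree of a sheaf $G$ is $c_1(G)\cdot H$. If $G\neq0$ is torsion free, its slope is
\[
\mu(G)=\frac{c_1(G)\cdot H}{H^2\rk G}.
\]
By the \emph{slopes of $G$} we mean those of its HN factors. Let $\FF_b$ consist of the torsion free sheaves with all slopes $\leq b$. Let $\TT_b$ consist of the sheaves whose quotient by torsion has all slopes $>b$.

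\sub{2.2. The stability conditions.} The abelian category $\AC_b\subset D^b(X)$ consists of the complexes with $\HH^{-1}\in\FF_b$, $\HH^0\in\TT_b$ and no other cohomology. Its short exact sequences are the distinguished triangles with all three terms in $\AC_b$. For $c>0$ put
\[
Z(E)=-\int_Xe^{-(b+ic)H}\ch(E).
\]
Then $(\AC_b,Z)$ is a stability condition; see \cite{Br,AB13} and \cite[Theorem 6.10]{MS}. In particular, every nonzero $E\in\AC_b$ has $Z(E)\in\mathbb{R}_{>0}e^{i\pi\phi(E)}$ with \emph{phase} $\phi(E)\in(0,1]$, and has an HN filtration. It is \emph{unstable} if some nonzero subobject has larger phase. The additive function
\[
y(E)=\frac{\operatorname{Im}Z(E)}{cH^2}=\frac{c_1(E)\cdot H}{H^2}-b\rk E
\]
is nonnegative on $\AC_b$.

\sub{2.3. Classical inequalities.} Nothing in this subsection is used for Theorem \ref{main}, 1), and only (B) is used for 2). The \emph{positive cone} consists of the classes with positive square and positive degree. Such classes are big.
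\begin{itemize}
\item[(B)] A semistable torsion free sheaf $G$ satisfies
\[
2\ch_2(G)\leq \frac{c_1(G)^2}{\rk G}\leq H^2\rk(G)\,\mu(G)^2 .
\]
The first inequality is Bogomolov's \cite[Theorem 3.4.1]{HL}; a sheaf violating it is called \emph{Bogomolov unstable}. The second is the Hodge index theorem.
\item[(T)] $\Theta$ is $K$-semistable \cite{T}.
\item[(L)] No invertible subsheaf of $\Omega_X$ has its class in the positive cone (Bogomolov's lemma, see \cite{Mi77}).
\item[(M)] A rank $2$ locally free subsheaf $G\subset\Omega_X$ with big determinant satisfies $c_1(G)^2\leq3c_2(G)$, that is, $2\ch_2(G)\leq c_1(G)^2/3$ \cite[Remark 4.18]{Mi84}.
\end{itemize}

\section{The instability of $\Theta[1]$}

\sub{3.1. The slopes of $F_V$.}

\begin{lem}\label{neg}
$m_V<0$.
\end{lem}

\begin{proof}
Let $G$ be the first step of the slope HN filtration of $F_V$, and let $r$ be its rank. It is saturated in a vector bundle on a surface, so it is locally free. Suppose $\deg G\geq0$. The image of $G$ in $V\otimes\OO_X$ has degree $\leq0$, and $G\cap\Theta$ has negative degree unless it is zero. Hence $G$ embeds in $V\otimes\OO_X$ and has degree $0$.

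A general projection $V\to\mathbb{C}^r$ gives an injection $G\to\OO_X^r$. Its determinant is a nonzero section of a line bundle of degree $0$, so it has no zeros. Thus $G\cong\OO_X^r$ and $H^0(F_V)\neq0$. But $H^0(\Theta)=0$ by semistability, and the coboundary $V\to H^1(\Theta)$ of \eqref{ext} is injective. So $H^0(F_V)=0$, a contradiction.
\end{proof}

\sub{3.2. Proof of Theorem \ref{main}, 1).} Let $m_V\leq b<0$. Then $V\otimes\OO_X\in\TT_b$, while $F_V$ and its subsheaf $\Theta$ lie in $\FF_b$. So \eqref{tri} is a short exact sequence in $\AC_b$. Conversely, if $\Phi_V$ is a monomorphism in $\AC_b$, its cone $F_V[1]$ lies in $\AC_b$, which means $m_V\leq b$.

To compare phases, put $\varepsilon=-(b^2+c^2+tb)$, so that $D_H$ is defined by $\varepsilon>0$. Consider the additive function
\[
\ell(E):=\frac1{H^2}\Big(\frac{2b+t}{c}\operatorname{Im}Z(E)-2\operatorname{Re}Z(E)\Big)
=\frac{2\ch_2(E)+t\,c_1(E)\cdot H}{H^2}+\varepsilon\rk E .
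\]
Define $\phi_0\in(0,1)$ by $\cot\pi\phi_0=(2b+t)/2c$. The first expression shows that
\begin{equation}\label{sign}
\ell(E)\text{ has the sign of }\phi(E)-\phi_0\qquad(0\neq E\in\AC_b).
\end{equation}
The second expression and the definition of $t$ give
\begin{equation}\label{values}
\ell(\OO_X)=\varepsilon,\qquad\ell(\Theta[1])=-2\varepsilon .
\end{equation}
Hence $\phi(V\otimes\OO_X)>\phi_0>\phi(\Theta[1])$ when $(c,b)\in D_H$. \qed

\begin{rem}
Reider's estimate for the width of the region, $m_V\leq-1/(H^2\dim V)$, also follows. Noether's formula and $\tau>0$ give $K^2>8\chi(\OO_X)\geq8$, so $K\cdot H\geq3$ by the Hodge index theorem. Let $0\neq G\subset F_V$ and $k=\rk(G\cap\Theta)$. The integer $\deg G$ is at most $-(k+1)$: use Lemma \ref{neg} if $k=0$, and $\deg G\leq-3k/2$ if $k=1,2$. On the other hand $\rk G\leq k+\dim V\leq(k+1)\dim V$.
\end{rem}

\sub{3.3. Proof of Theorem \ref{main}, 2).} Let $(c,b)\in D_H$, so $-t<b<0$. Applied to $\Theta$, (B) reads $\mu(\Theta)\leq-t$, so $\Theta[1]\in\AC_b$. For any torsion free $G$ of slope $\mu$ which satisfies (B) we have
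\begin{equation}\label{est}
\ell(G)\leq(\mu^2+t\mu+\varepsilon)\rk G=(\mu+b+t)\,y(G)-c^2\rk G .
\end{equation}

Take $\dim V=1$. Let $N\subset F_V$ be the subsheaf with $N\in\TT_b$ and $F_V/N\in\FF_b$. The cohomology sequence of \eqref{tri} with respect to $\AC_b$ is
\[
0\longrightarrow N\longrightarrow\OO_X\xrightarrow{\ \Phi_V\ }\Theta[1]\longrightarrow(F_V/N)[1]\longrightarrow0 .
\]
If $N=0$, part 1) applies. Otherwise the slopes of $N$ lie in $(b,0)$ by Lemma \ref{neg}, and $y(N)\leq y(\OO_X)=-b$. Summing \eqref{est} over the HN factors of $N$ gives
\[
\ell(N)\leq(b+t)(-b)-c^2=\varepsilon=\ell(\OO_X).
\]
So the image of $\Phi_V$, which is nonzero, has $\ell\geq0$. By \eqref{sign} and \eqref{values} it destabilizes $\Theta[1]$. \qed

\medskip
Corollary \ref{filt} follows, because $\Hom(\OO_X,-)$ is left exact on $\AC_b$ and takes $\Theta[1]$ to $H^1(\Theta)$.

\section{The HN filtration of $\Theta[1]$ for $\alpha<3/8$}

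From now on $H=K$, which is allowed by (T). We assume $\alpha:=c_2(X)/K^2<3/8$. Then $\mu(\Theta)=-1/2$ and $t=1-2\alpha\in(1/4,1/2]$. We fix $(c,b)\in D_K$ with
\begin{equation}\label{beta}
\beta:=-b\leq\frac{4t-1}{6}=\frac{3-8\alpha}{6}.
\end{equation}

Every quotient of $\Theta[1]$ in $\AC_b$ has $\HH^0=0$, so it is $F[1]$ for some $F\in\FF_b$. By a \emph{minimal quotient} of $F$ we mean a nonzero torsion free quotient sheaf of least slope. Examples are the last HN factor of $F$ and its stable quotients of the same slope. A minimal quotient $Q$ is semistable, and all slopes of $F'=\ker(F\to Q)$ are at least $\mu(Q)$; otherwise $F$ would have a quotient of smaller slope.

\begin{pro}\label{key}
Let $F[1]$ be a quotient of $\Theta[1]$ in $\AC_b$ with $\ell(F[1])<0$, and let $Q$ be a minimal quotient of $F$. Then $Q$ has rank $2$ or $3$, the class $-c_1(Q)$ lies in the positive cone, and the induced map $\Theta\to Q$ is injective. Moreover $\rk F\leq3$ unless $F$ is Bogomolov unstable.
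\end{pro}

\begin{proof}
Put $x=-\mu(Q)$ and $Y=-y$. The function $Y$ is nonnegative on $\FF_b$. Since $F',F,Q\in\FF_b$, the object $Q[1]$ is a quotient of $F[1]$. Therefore
\begin{equation}\label{Y}
(x-\beta)\rk Q=Y(Q)\leq Y(F)\leq Y(\Theta)=1-2\beta .
\end{equation}

\emph{The rank.} Summing \eqref{est} over the HN factors of $F$ gives
\[
0<\ell(F)\leq(x+\beta-t)\,Y(F).
\]
Hence $Y(F)>0$ and, using \eqref{beta},
\begin{equation}\label{quarter}
\frac{Y(Q)}{\rk Q}=x-\beta>t-2\beta\geq\frac{Y(\Theta)}4 .
\end{equation}
With \eqref{Y} this gives $\rk Q\leq3$. If $F$ is not Bogomolov unstable, then \eqref{est} applies to $F$ itself, and the same argument with $-\mu(F)$ in place of $x$ gives $\rk F\leq3$.

\emph{Positivity.} Suppose $c_1(Q)^2\leq0$. Then $\ch_2(Q)\leq0$ by (B). As $\varepsilon<t\beta$, the formula for $\ell$ gives $\ell(Q)\leq-tY(Q)$. Applying \eqref{est} to the HN factors of $F'$, we get
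\[
0<\ell(F)\leq(x+\beta-t)Y(F')-tY(Q)=(x+\beta)Y(F')-tY(F).
\]
By \eqref{Y} we have $Y(F')/Y(F)\leq1-(x-\beta)$. Hence
\[
t<(x+\beta)(1-x+\beta)\leq\Big(\frac12+\beta\Big)^2<\frac14+\frac32\beta ,
\]
which contradicts \eqref{beta}. So $c_1(Q)^2>0$. Since $x>0$, the class $-c_1(Q)$ lies in the positive cone.

\emph{Injectivity.} Let $I$ be the image of $\Theta\to Q$. The sheaf $Q/I$ is $\HH^0$ of the kernel of the epimorphism $\Theta[1]\to Q[1]$, so it lies in $\TT_b$. Therefore $I\neq0$ and $Y(Q)\leq Y(I)$. Suppose $\rk I=1$. Then $Y(I)\leq Y(\Theta)/2$ by (T), so \eqref{quarter} forces $\rk Q=1$. But then $Q^*\subset\Omega_X$ contradicts (L). Thus $\rk I=2$, and $\Theta\to Q$ is injective.
\end{proof}

\begin{thm}[{cf. \cite[Theorem 1.3]{R21}}]
Let $\alpha<3/8$ and $(c,b)\in D_K$ with $b\geq-(3-8\alpha)/6$. In \eqref{HN} write $\Theta[1]/E_k=F_k[1]$ for $1\leq k\leq n-1$. Then:

1) $E_k$ is a sheaf.

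2) $F_k$ is locally free, and is either Bogomolov unstable or of rank $2$ or $3$.

3) The last slope HN factor $Q_k$ of $F_k$ has rank $2$ or $3$, and $-c_1(Q_k)$ lies in the positive cone.
\end{thm}

\begin{proof}
We have $\phi(F_k[1])<\phi(\Theta[1])<\phi_0$, so Proposition \ref{key} applies to $F_k$. Since $\HH^{-1}(E_k)=\ker(\Theta\to F_k)$, it gives everything except local freeness. If $F_k^{**}/F_k$ were nonzero, it would be a subobject of $F_k[1]$ of phase $1$. This is impossible, since all HN phases of $F_k[1]$ are less than $\phi(E_1)\leq1$.
\end{proof}

\section{The space $H^1(\Theta)$ for $\alpha<3/8$}

Put $V=H^1(\Theta)$ and $\delta=3c_2(X)-K^2$. Then $K^2-3\tau=2\delta$, and $\alpha<3/8$ means $\delta<K^2/8$. The next statement is the precise form of \cite[Theorem 1.4]{R21}. In Reider's terms, $V^0$ controls the categorical ramified covering, whose ramification divisor is $D$, and $V/V^0$ controls the categorical immersion into a threefold.

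\begin{thm}\label{H1}
Assume $\alpha<3/8$ and $\dim V\geq2$. Let $Q$ be a minimal quotient of $F_V$.

1) $Q$ has rank $r\in\{2,3\}$ and $\mu(Q)<\mu(F_V)$. There is an exact sequence $0\to\Theta\to Q\to S\to0$ with $S$ globally generated, and its coboundary is an isomorphism $H^0(S)\cong V$.

2) $K=P+C$, where $P=-c_1(Q)$ lies in the positive cone and $C=c_1(S)$ is effective and nonzero. One has $C\cdot K<4\delta$ if $r=2$, and $C\cdot K\leq2\delta$ if $r=3$.

3) Let $V^0=H^0(\Tor S)\subset V$, where $\Tor S$ is the torsion subsheaf. If $r=2$, then $V^0=V$. If $r=3$, then $S/\Tor S=\JJ_A(L)$ with $A$ a finite subscheme, and $W=V/V^0$ is a nonzero space of sections generating this sheaf. If $\dim W=1$, the sheaf is $\OO_X$. Otherwise $L$ is nef and nonzero, and $L^2\geq\deg A$.

4) There is an effective divisor $D$ of class $c_1(\Tor S)$ such that
\[
V^0=\ker\big(H^1(\Theta)\to H^1(\Theta(D))\big)\cong H^0(\Theta(D)|_D).
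\]
\end{thm}

\begin{proof}
Choose $(c,b)\in D_K$ satisfying \eqref{beta} and $b\geq m_V$. Then $F_V[1]$ is a quotient of $\Theta[1]$ with $\ell=-\varepsilon\rk F_V<0$, so Proposition \ref{key} applies. With $S=Q/\Theta$ and $F'=\ker(F_V\to Q)$ we get an exact sequence
\[
0\longrightarrow F'\longrightarrow V\otimes\OO_X\longrightarrow S\longrightarrow0 .
\]
The composite $V\to H^0(S)\to H^1(\Theta)$ is the identity. The second map is injective because $H^0(Q)=0$, so it is an isomorphism. Part 3) follows from global generation; for $L^2\geq\deg A$, intersect two general members of $|W|$. Global generation also makes $C$ effective. Since $\rk F_V\geq4$, we have $F'\neq0$, so $C=-c_1(F')$ is nonzero by Lemma \ref{neg}.

Put $u=C\cdot K/K^2$ and $x=-\mu(Q)=(1-u)/r$. The slopes of $F'$ lie in $[-x,0)$, so (B) gives $2\ch_2(F')\leq xuK^2$. We also have
\begin{equation}\label{third}
2\ch_2(Q)\leq P^2/3 .
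\end{equation}
For $r=3$ this is (B). For $r=2$ apply (M) to $Q^*\subset\Omega_X$ and use $\ch_2(Q)\leq\ch_2(Q^*)$. Adding the two estimates and using the Hodge index theorem, we obtain
\[
t\leq\frac{(1-u)^2}3+\frac{u(1-u)}r\leq x .
\]
Hence $\mu(Q)<-1/4\leq\mu(F_V)$. As $1-3t=2\delta/K^2$, the first inequality reads $u\leq2\delta/K^2$ for $r=3$, and $u+u^2\leq4\delta/K^2$ for $r=2$. This proves 1) and 2).

Let $Q''\subset Q$ be the preimage of $\Tor S$. Let $s$ be the determinant of $\Theta\to(Q'')^{**}$, and let $D$ be its divisor. By Cramer's rule $s$ annihilates $\Tor S$, so $V^0$ lies in the kernel in 4). For $r=2$ this gives equality. For $r=3$ we have $D\cdot K/K^2\leq u<1/4<x$, so $H^0(Q(D))=0$ and $H^0(S(D))$ injects into $H^1(\Theta(D))$. An element of the kernel is then a section of $S$ annihilated by $s$, and so lies in $V^0$. In both cases $u<1/2$, so $H^0(\Theta(D))=0$ by (T). This identifies the kernel with $H^0(\Theta(D)|_D)$.
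\end{proof}

\section{Surfaces with $3c_2-K^2$ small}

Assume finally that $\delta<\frac12\sqrt{K^2}$. By Noether's formula $\delta$ is divisible by $4$. So either $\delta\leq0$ or $K^2>4\delta^2\geq16\delta$. In both cases $\alpha<3/8$, and Theorem \ref{H1} applies if $h^1(\Theta)\geq2$. From here the argument is that of \cite[\S9]{R21}, which we include for completeness.

\begin{thm}[{cf. \cite[Theorem 1.5]{R21}}]
Assume $\delta<\frac12\sqrt{K^2}$ and $\dim(V/V^0)\geq2$. Then there is a morphism $f:X\to B$ onto a smooth curve, with connected fibres of genus $g$, such that
\[
2(g-1)\big(\dim(V/V^0)-1\big)\leq\delta .
\]
Up to an isomorphism of $B$, it is the only fibration of $X$ with $2(g-1)\leq\delta$.
\end{thm}

\begin{proof}
We are in the case $r=3$, so $0<C\cdot K\leq2\delta$. By the Hodge index theorem, an integral class $M$ with $0\leq M\cdot K\leq2\delta$ has $M^2\leq4\delta^2/K^2<1$, hence $M^2\leq0$. This applies to $C$, to $L$, and to $-c_1(G)$ for every HN factor $G$ of $F'$. So $\ch_2(F')\leq0$ by (B), and \eqref{third} gives
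\[
3\tau\leq(K-C)^2\leq K^2-2C\cdot K .
\]
Thus $L\cdot K\leq C\cdot K\leq\delta$.

From $\deg A\leq L^2\leq0$ we see that $|L|$ has no base points and maps $X$ onto a curve. Let $f:X\to B$ be the Stein factorization and write $L=f^*\mathfrak a$. Then $\deg\mathfrak a\geq h^0(\mathfrak a)-1\geq\dim W-1$ and $L\cdot K=2(g-1)\deg\mathfrak a$. This proves the inequality.

Let $\Gamma,\Gamma'$ be fibres of two fibrations, each of degree at most $\delta$. Taking $M=\Gamma+\Gamma'$ gives $\Gamma\cdot\Gamma'=0$. So each fibration contracts the fibres of the other, and they differ by an isomorphism of the bases.
\end{proof}

\begin{thebibliography}{CLSY}

\bibitem[AB]{AB} D. Arcara and A. Bertram, \emph{Reider's theorem and Thaddeus pairs revisited}, in: Grassmannians, moduli spaces and vector bundles, Clay Math. Proc. 14 (2011); arXiv:0904.3500.

\bibitem[AB13]{AB13} D. Arcara and A. Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. 15 (2013), 1--38.

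\bibitem[Br]{Br} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008), 241--291.

\bibitem[CLSY]{CLSY} T. C. Collins, J. Lo, Y. Shi and S.-T. Yau, \emph{Stability of the cotangent bundle on surfaces with ample canonical class}, arXiv:2610.04244.

\bibitem[FT]{FT} S. Feyzbakhsh and R. P. Thomas, \emph{An application of wall-crossing to Noether--Lefschetz loci}, arXiv:1912.01644.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[KS]{KS} \emph{Kodaira--Spencer classes and stability of tangent bundle extensions}, preprint, arXiv:2612.09301.

\bibitem[MS]{MS} E. Macr\`\i\ and B. Schmidt, \emph{Lectures on Bridgeland stability}, in: Moduli of curves, Springer, 2017; arXiv:1607.01262.

\bibitem[Mi77]{Mi77} Y. Miyaoka, \emph{On the Chern numbers of surfaces of general type}, Invent. Math. 42 (1977), 225--237.

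\bibitem[Mi84]{Mi84} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem[Mi87]{Mi87} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. 10 (1987), 449--476.

\bibitem[R05]{R05} I. Reider, \emph{Geography and the number of moduli of surfaces of general type}, Asian J. Math. 9 (2005), 407--448.

\bibitem[R21]{R21} I. Reider, \emph{Bridgeland stability conditions and the tangent bundle of surfaces of general type}, arXiv:2103.01068.

\bibitem[T]{T} H. Tsuji, \emph{Stability of tangent bundles of minimal algebraic varieties}, Topology 27 (1988), 429--442.

\end{thebibliography}
\end{document}
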